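# Hook Walks and Linear Time Sampling of Lozenge Tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a uniformly random lozenge tiling of a hexagon can be sampled exactly in expected time proportional to the number of its lozenges. For side $n$ this is $O(n^2)$, against $O(n^3)$ for shuffling. The result holds for trapezoids with arbitrary dents on one side, that is, for semistandard Young tableaux of any prescribed shape. For the Jack deformation at every $\beta>0$, and for the Macdonald and $q^{\mathrm{Volume}}$ weights in the scaling regime $q=e^{O(1/n)}$, we give an exact sampler that is slower by only a logarithmic factor. It comes from splitting a difference operator of Macdonald–Rains type into one-particle moves, each of which is a hook walk.

## 1 Introduction

This paper starts from an observation of Betea [3]: the transition probabilities between consecutive sections of a random lozenge tiling are the summands of a difference operator of Rains [26], and identities for the operator translate into sampling procedures. In [3] the operators are elliptic with $t=q$, the domain is a hexagon, and the sampler builds order $n$ intermediate tilings. We use the observation for a question not treated there: can a random tiling be generated in about the time needed to write it down? We allow arbitrary boundary data on one side, and also the non-determinantal case $t\neq q$.

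Exact sampling of tilings has a long history. For the regular hexagon of side $n$, coupling from the past [25] can be applied to the chain of Luby, Randall and Sinclair [20], whose mixing time is of order $n^4\log n$ [28]. Determinant methods use $O(n^3)$ arithmetic operations [27], or $O(n^{\omega})$ with fast matrix multiplication [22], on long numbers. Krattenthaler's bijection [19] generates tableaux of any shape by jeu de taquin. The shuffling algorithm of Borodin and Gorin [5], extended in [6, 3], takes $O(n^3)$ steps; see [4] for Schur processes. As far as we know, no method of nearly linear cost was known for the hexagon or for semistandard tableaux of a given shape.

Less is known for the Jack and Macdonald weights, which are the general $\beta$ versions of these models [12, 13]. The dynamics of [7] and the correspondence of [10] generate patterns whose top row is random. We know of no earlier exact sampler with a polynomial time bound for a prescribed top row.

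We prove the following for tableaux with entries at most $N$ and at most $M$ columns. The corresponding tilings have order $N(N+M)$ lozenges.

- The uniform measure can be sampled exactly in expected time $O(N(N+M))$ (Theorem 6.3).
- The Jack measure at any fixed $\beta$ can be sampled exactly in expected time $O(N(N+M)\log(N+M))$. So can the principally specialized Macdonald measure, as long as $q^Mt^N$ stays bounded away from $0$ and $\infty$ (Theorem 5.2).
- For all other $q,t$ the cost is at most cubic (Remark 5.3).

We do not treat general domains, and we remove the logarithm only for the uniform measure.

Several ingredients are classical. The hook walk is due to Greene, Nijenhuis and Wilf [14], who used it for standard tableaux. Weighted versions are due to Kerov [17, 18], Garsia and Haiman [11], and Ciocan-Fontanine, Konvalinka and Pak [8]; our Lemma 4.4 is a form of their results. What is new is that running the walk in both orientations, and erasing each column it reaches, produces a whole horizontal strip with the correct law. The linear time algorithm combines the Dixon–Anderson distribution [9, 1] with a variant of the fast multipole method [15].

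Section 2 defines the model and Section 3 computes its transition probabilities. Section 4 splits the resulting difference operator into one-particle moves and interprets them as hook walks. Section 5 gives the sampler for general weights, and Section 6 the linear time sampler. Appendix A works out an example.

We end the introduction with notation. Fix $q>0$ and $\theta=\beta/2>0$, and put
$$t=q^\theta,\qquad [x]=\frac{1-q^x}{1-q},$$
with $[x]=x$ when $q=1$. The function $[x]$ is increasing and satisfies $[u]-[v]=q^v[u-v]$. We write $\lambda'$ for the conjugate of a partition $\lambda$, and $\mu\prec\lambda$ if $\lambda/\mu$ is a horizontal strip. We set $\Delta(x)=\prod_{i<j}(x_j-x_i)$.

In Section 5, a *step* is an arithmetic operation, the choice of a uniform random integer in a given range, or the toss of a coin of given bias. In Section 6 we count operations on a random access machine with words of $O(\log(N+M))$ bits, where an arithmetic operation on words or the generation of a random word has unit cost. No real arithmetic is used there.

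## 2 The model

### 2.1 Interpretations

Let $\lambda$ be a partition with at most $N$ rows and at most $M$ columns, where $N,M\ge1$. A semistandard tableau $T$ of shape $\lambda$ with entries at most $N$ is the same as a Gelfand–Tsetlin pattern
$$\varnothing=\lambda^0\prec\lambda^1\prec\dots\prec\lambda^N=\lambda .$$
Here $\lambda^k$ consists of the boxes with entries at most $k$.

Such a pattern is also a lozenge tiling of a trapezoid of height $N$, with parallel sides $M$ and $M+N$, from whose long side $N$ unit triangles are removed at the positions $\lambda_i+N-i$. The lozenges crossing the $k$-th horizontal line are at the positions $\lambda^k_i+k-i$.

For the rectangle $\lambda=(c^a)$ and $N=a+b$, subtracting $i$ from the entries of row $i$ gives a bijection with plane partitions in an $a\times b\times c$ box, that is, with tilings of the $a\times b\times c$ hexagon. If $a\le b\le c$ and $M=c$, then
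$$N(N+M)\le 6(ab+bc+ca). \tag{2.1}$$
The hexagon contains $ab+bc+ca$ lozenges.

### 2.2 Probabilistic model

For a box $s\in\lambda$ put
$$b_\lambda(s)=\frac{[\operatorname{arm}(s)+\theta\operatorname{leg}(s)+\theta]}{[\operatorname{arm}(s)+\theta\operatorname{leg}(s)+1]}.$$
For $\mu\prec\lambda$ let $\psi_{\lambda/\mu}=\prod_s b_\mu(s)/b_\lambda(s)$. The product is over the boxes whose row meets $\lambda/\mu$ and whose column does not. We choose $T$ with probability proportional to
$$w(T)=\prod_{k=1}^N\psi_{\lambda^k/\lambda^{k-1}}\;t^{(k-1)|\lambda^k/\lambda^{k-1}|}. \tag{2.2}$$
These are the terms of the tableau formula for the Macdonald polynomial $P_\lambda(1,t,\dots,t^{N-1};q,t)$; see [21, Chapter VI, (6.24) and (7.13′)].

The case $q=1$ gives the Jack weights. When $\theta=1$ we have $\psi=1$ and obtain the weight $q^{\mathrm{Volume}}$. The case $q=\theta=1$ is the uniform measure.

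### 2.3 Coordinates

Put $L=M+\theta N$, and for $1\le j\le M$ put
$$c_j=\lambda'_j,\qquad \ell_j=j-1+\theta(N-c_j),\qquad r_j=\ell_j+1 .$$
We call $(\ell_j,r_j)$ the $j$-th *column cell*. The rest of $(0,L)$ is divided into $N$ *row cells* of length $\theta$. These $N+M$ cells are the edges of the boundary of $\lambda$, laid out on a line.

For $i\ne j$ define
$$A_{ij}=\frac{[r_i-r_j+1]}{[r_i-r_j]}.$$
Since $|r_i-r_j|\ge1$, we have $A_{ij}\ge0$. Moreover $A_{ij}=0$ exactly when $r_i=\ell_j$.

## 3 Transition probabilities

Let $n(\lambda)=\sum_j\binom{c_j}{2}$ and
$$H(\lambda)=\prod_{s\in\lambda}[\operatorname{arm}(s)+\theta\operatorname{leg}(s)+\theta],\qquad 
Z_N(\lambda)=\frac{t^{n(\lambda)}}{H(\lambda)}\prod_{(i,j)\in\lambda}[j-1+\theta(N-i+1)].$$
If $\mu\prec\lambda$ has at most $N-1$ rows, put
$$K_N(\lambda,\mu)=\psi_{\lambda/\mu}\,t^{(N-1)|\lambda/\mu|}\,\frac{Z_{N-1}(\mu)}{Z_N(\lambda)} .$$
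For any other sequence of column lengths put $K_N(\lambda,\mu)=0$. Telescoping gives
$$\prod_{k=1}^NK_k(\lambda^k,\lambda^{k-1})=\frac{w(T)}{Z_N(\lambda)}. \tag{3.1}$$
It therefore suffices to show that $K_N(\lambda,\cdot)$ is a probability distribution and to sample from it.

Let $I\subseteq\{1,\dots,M\}$ have $m$ elements, and let $\sigma\in\{0,1\}^I$ have $s$ ones. Define
$$W_I(\sigma)=q^{-s(m-s)-\binom s2}\prod_{\sigma_i=1}q^{\ell_i}[L-r_i]\ \prod_{\sigma_i=0}[\ell_i]\ \prod_{\sigma_i=1,\ \sigma_j=0}A_{ij}, \tag{3.2}$$
with all indices ranging over $I$.

**Proposition 3.1.** *Let $\sigma\in\{0,1\}^M$, and let $\mu$ have column lengths $c_j-\sigma_j$. Then*
$$K_N(\lambda,\mu)=\frac{W_{\{1,\dots,M\}}(\sigma)}{\prod_{k=1}^M[L-k]} .$$

*Proof.* We first treat the cases where the left side is zero.

- If $c_i=c_{i+1}$ and $(\sigma_i,\sigma_{i+1})=(1,0)$, then $A_{i,i+1}=0$. Assume from now on that no such pair occurs.
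- If $c_i=0$ and $\sigma_i=1$, then $\sigma_M=1$ and $r_M=L$.
- If $c_i=N$ and $\sigma_i=0$, then $\sigma_1=0$ and $\ell_1=0$.

In each case (3.2) vanishes. In all other cases $\mu\prec\lambda$ is a partition with at most $N-1$ rows, and we compute the factors of $K_N$ in turn. For $i<j$ write $d=r_j-r_i=j-i+\theta(c_i-c_j)$.

Remove the boxes of $\lambda/\mu$ from right to left. Removing the box in column $j$ shortens the arm of the box $(c_j,i)$ from $j-i$ to $j-i-1$, and that box has leg $c_i-c_j$ if $\sigma_i=0$. Hence
$$\psi_{\lambda/\mu}=\prod_{i<j:\ (\sigma_i,\sigma_j)=(0,1)}\frac{[d+\theta-1]\,[d+1]}{[d+\theta]\,[d]} .$$

For $x\ge0$ let $g(x)$ be the product of $[x-k\theta]$ over the integers $k\ge0$ with $x-k\theta>0$. Then $g(0)=1$ and $g(x+\theta)=[x+\theta]g(x)$. The boxes of column $i$ with arm $j-i$ contribute $g(\ell_{j+1}-r_i)/g(r_j-r_i)$ to $H(\lambda)$, where $\ell_{M+1}=L$. Thus
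$$H(\lambda)=\prod_i g(L-r_i)\prod_{i<j}\frac{g(d-1)}{g(d)} .$$
Passing to $\mu$ replaces $r_i$ by $r_i+\theta\sigma_i$ in this formula. So $H(\lambda)/H(\mu)$ has a factor $[L-r_i]$ for each $\sigma_i=1$. For $i<j$ it has the factor $[d+\theta]/[d+\theta-1]$ if $(\sigma_i,\sigma_j)=(0,1)$, and $[d-1]/[d]$ if $(\sigma_i,\sigma_j)=(1,0)$.

Together with $\psi_{\lambda/\mu}$, a pair $(0,1)$ therefore contributes $[d+1]/[d]=A_{ji}$. A pair $(1,0)$ contributes $[d-1]/[d]=q^{-1}A_{ij}$.

The products over $(i,j)$ in $Z_{N-1}(\mu)/Z_N(\lambda)$ telescope in each column. Column $j$ gives $[\ell_j]/[j-1+\theta N]$ if $\sigma_j=0$, and $1/[j-1+\theta N]$ if $\sigma_j=1$. These denominators multiply to $\prod_{k=1}^M[L-k]$.

Finally, the powers of $t$ give $t^{N-c_i}=q^{\ell_i}q^{-(i-1)}$ for each $\sigma_i=1$. The exponents not yet accounted for add up to
$$-\sum_{i:\ \sigma_i=1}\bigl(i-1+\#\{j>i:\sigma_j=0\}\bigr)=-s(M-s)-\binom s2 .\qquad\square$$

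## 4 Difference operators

### 4.1 Definitions and some properties

By Proposition 3.1, the transition probabilities are the normalized summands of the difference operator
$$(\mathcal D_If)(r)=\sum_{\sigma\in\{0,1\}^I}W_I(\sigma)\,f(r+\theta\sigma)$$
for $I=\{1,\dots,M\}$. This is a type $A$ degeneration of the operator of [26]. It has $2^{|I|}$ terms, and for $\theta\neq1$ its cross terms are not a ratio of Vandermonde determinants. We relate $\mathcal D_I$ to the operators $\mathcal D_{I\setminus\{i\}}$, keeping $L$ and all the cells fixed.

For $i\in I$ and $m=|I|$ define
$$u_i^+(I)=q^{1-m}q^{\ell_i}[L-r_i]\prod_{j\in I\setminus\{i\}}A_{ij},\qquad 
u_i^-(I)=[\ell_i]\prod_{j\in I\setminus\{i\}}A_{ji}.$$
These numbers are nonnegative. In the next two proofs we assume $q\ne1$; the case $q=1$ follows by continuity. The first identity below is the one behind Hall–Littlewood symmetrization [21, Chapter III, Section 1].

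**Lemma 4.1.** *Let $\xi_i=q^{r_i}$. For any index set of size $m$,*
$$\sum_i\prod_{j\ne i}A_{ij}=\sum_i\prod_{j\ne i}A_{ji}=[m],$$
$$\sum_i\xi_i\prod_{j\ne i}A_{ij}=q^{m-1}\sum_i\xi_i,\qquad \sum_i\xi_i\prod_{j\ne i}A_{ji}=\sum_i\xi_i .$$

*Proof.* We have $A_{ij}=(q\xi_i-\xi_j)/(\xi_i-\xi_j)$, so partial fractions give
$$\prod_j\frac{qz-\xi_j}{z-\xi_j}=q^m+(q-1)\sum_i\frac{\xi_i}{z-\xi_i}\prod_{j\ne i}A_{ij}.$$
Setting $z=0$, and then comparing the coefficients of $1/z$ at infinity, gives the two identities for $A_{ij}$. Those for $A_{ji}$ follow on replacing $q$ by $1/q$ with the $\xi_i$ fixed, since $A_{ji}=q\,(q^{-1}\xi_i-\xi_j)/(\xi_i-\xi_j)$. $\square$

**Proposition 4.2.** *For $|I|=m\ge1$ we have*
$$\sum_{i\in I}\bigl(u_i^+(I)+u_i^-(I)\bigr)=[m]\,[L-m]. \tag{4.1}$$
*Moreover, for every $\sigma\in\{0,1\}^I$,*
$$[m]\,W_I(\sigma)=\sum_{i:\ \sigma_i=1}u_i^+(I)\,W_{I\setminus\{i\}}(\sigma)+\sum_{i:\ \sigma_i=0}u_i^-(I)\,W_{I\setminus\{i\}}(\sigma), \tag{4.2}$$
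*where on the right $\sigma$ is restricted to $I\setminus\{i\}$.*

*Proof.* We have $(1-q)q^{\ell_i}[L-r_i]=\xi_i/q-q^{L-1}$ and $(1-q)[\ell_i]=1-\xi_i/q$. By Lemma 4.1, $1-q$ times the left side of (4.1) equals
$$\Bigl(q^{-1}\sum_i\xi_i-q^{L-m}[m]\Bigr)+\Bigl([m]-q^{-1}\sum_i\xi_i\Bigr)=[m](1-q^{L-m}).$$

For (4.2), let $e(m,s)=s(m-s)+\binom s2$. Then $e(m,s)-e(m-1,s-1)=m-1$ and $e(m,s)-e(m-1,s)=s$. Comparing factors in (3.2), we get
$$u_i^+(I)\,W_{I\setminus\{i\}}(\sigma)=W_I(\sigma)\prod_{j\ne i:\ \sigma_j=1}A_{ij}\qquad\text{if }\sigma_i=1,$$
$$u_i^-(I)\,W_{I\setminus\{i\}}(\sigma)=q^s\,W_I(\sigma)\prod_{j\ne i:\ \sigma_j=0}A_{ji}\qquad\text{if }\sigma_i=0.$$
Apply Lemma 4.1 separately to the ones and to the zeros of $\sigma$. The right side of (4.2) becomes $([s]+q^s[m-s])W_I(\sigma)=[m]W_I(\sigma)$. $\square$

The point of (4.1) is that its right side depends on $I$ only through $m$. This allows us to treat one column at a time.

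**Theorem 4.3.** *Start with a set $I$ of size $m$, and repeat the following until the set is empty. Choose $(i,\pm)$ with probability proportional to $u_i^\pm(I)$, set $\sigma_i=1$ for $+$ and $\sigma_i=0$ for $-$, and delete $i$ from $I$. The resulting $\sigma$ has law*
$$W_I(\sigma)\Big/\prod_{k=1}^m[L-k].$$

*Proof.* We use induction on $m$, the case $m=0$ being trivial. Condition on the first choice. By (4.1) and the induction hypothesis, the probability of $\sigma$ is the right side of (4.2) divided by $[m][L-m]\prod_{k=1}^{m-1}[L-k]$. Now apply (4.2). $\square$

### 4.2 Interpretation as a hook walk

Computing all the $u_i^\pm(I)$ for each choice would be too slow. We now sample from them without computing them.

Fix a nonempty $I$. Color the column cells indexed by $I$ black and all other cells white. Give the cell $(u,v)$ the mass $[v]-[u]$. The *hook walk* proceeds as follows.

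1. Choose a black cell and a white cell independently, each with probability proportional to its mass. Call them the endpoints.
2. While the endpoints are not adjacent, choose a cell strictly between them with probability proportional to its mass. It replaces the endpoint of its own color.
3. At the end, the black endpoint is the cell of some column $i\in I$. The outcome is $(i,+)$ if the white endpoint is on its right, and $(i,-)$ otherwise.

**Lemma 4.4.** *Let $\omega_\bullet$ and $\omega_\circ$ be the total black and white masses. The outcomes $(i,+)$ and $(i,-)$ have probabilities*
$$\frac{q^{r_i}\,u_i^+(I)}{\omega_\bullet\omega_\circ}\qquad\text{and}\qquad\frac{q^{\ell_i}\,u_i^-(I)}{\omega_\bullet\omega_\circ}.$$

*Proof.* Consider $(i,+)$ and put $x=r_i$. If $x=L$, or if the cell to the right of $x$ is black, the outcome is impossible and $u_i^+(I)=0$. Assume otherwise.

Number the cells to the left of $x$ by $1,\dots,n$, moving away from $x$. Let $\omega_h$ be their masses and $\Omega_h=\omega_1+\dots+\omega_h$. Define $n'$, $\omega'_h$ and $\Omega'_h$ in the same way on the right. The intervals between the endpoints are nested, and the order of the two colors never changes. So the outcome $(i,+)$ requires a black starting cell $k$ on the left of $x$ and a white starting cell $k'$ on its right.

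Give each cell an independent exponential clock with rate equal to its mass. By lack of memory, the walk can be run by always choosing the earliest clock between the endpoints. Call a cell a *record* if its clock is earlier than those of all cells between it and $x$. The cell $h$ on the left is a record with probability $\omega_h/\Omega_h$. These events are independent, since the minimum of independent exponential variables is independent of their relative order. The same holds on the right, independently of the left.

We claim that the walk ends at $x$ if and only if all left records $h<k$ are black and all right records $h<k'$ are white. While the endpoints lie on opposite sides of $x$, the chosen cell is a record. So if the condition holds, the endpoints stay on opposite sides and the walk ends at $x$. Conversely, an endpoint cannot jump over a record toward $x$, since the record has the earlier clock. A walk ending at $x$ therefore visits each record as an endpoint on that record's own side, which forces its color.

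Consequently $\omega_\bullet\omega_\circ$ times the probability of $(i,+)$ is the product of
$$\sum_{k\text{ black}}\omega_k\prod_{h<k,\ h\text{ white}}\frac{\Omega_{h-1}}{\Omega_h}
=\Omega_n\prod_{h\text{ white}}\frac{\Omega_{h-1}}{\Omega_h}
=\Omega_1\prod_{h\ge2,\ h\text{ black}}\frac{\Omega_h}{\Omega_{h-1}}$$
and
$$\sum_{k'\text{ white}}\omega'_{k'}\prod_{h<k',\ h\text{ black}}\frac{\Omega'_{h-1}}{\Omega'_h}
=\Omega'_{n'}\prod_{h\text{ black}}\frac{\Omega'_{h-1}}{\Omega'_h}.$$
In each display the first equality follows by induction on the number of cells.

Now $\Omega_1=q^{\ell_i}$ and $\Omega'_{n'}=q^{r_i}[L-r_i]$. Each black column $j\ne i$, on either side, contributes
$$\frac{[r_i]-[\ell_j]}{[r_i]-[r_j]}=q^{-1}A_{ij}.$$
The product is $q^{r_i}u_i^+(I)$.

For $(i,-)$, take $x=\ell_i$ and exchange left and right. The two prefactors are now $q^{\ell_i}$ and $[\ell_i]$. Each black column $j\neq i$ contributes $([r_j]-[\ell_i])/([\ell_j]-[\ell_i])=A_{ji}$. The product is $q^{\ell_i}u_i^-(I)$. $\square$

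## 5 Perfect sampling algorithm

### 5.1 The $N\mapsto N-1$ step

Given $\lambda$ and $N$, form the cells of Section 2.3 and color all column cells black. Repeat the following while a black cell remains.

1. Run a hook walk. Let $(i,\pm)$ be its outcome, and let $x=r_i$ for $+$ and $x=\ell_i$ for $-$.
2. Accept the outcome with probability $q^{-x}/\max(1,q^{-L})$. If it is rejected, go back to step 1.
3. If the sign is $+$, write the entry $N$ in the last box of column $i$ and remove that box from $\lambda$. For either sign, color the cell of column $i$ white.

The cells are not moved during this loop. When it ends, we form the cells of the new shape with $N-1$ in place of $N$, keep $M$, and continue down to $N=0$.

**Theorem 5.1.** *The algorithm outputs the tableau $T$ with probability $w(T)/Z_N(\lambda)$.*

*Proof.* By Lemma 4.4, an accepted outcome is $(i,\pm)$ with probability proportional to $u_i^\pm(I)$, where $I$ is the set of black columns. By Theorem 4.3 and Proposition 3.1, one loop takes $\lambda$ to $\mu$ with probability $K_N(\lambda,\mu)$. The claim follows from (3.1). $\square$

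As a by-product, $\sum_Tw(T)=Z_N(\lambda)$. This is a hook walk proof of Macdonald's evaluation formula, and for $\theta=1$ of the hook-content formula.

### 5.2 Running time

Put $Q=\max(q^L,q^{-L})$, where $q^L=q^Mt^N$, and put $\Theta=\max(\theta,1/\theta)$.

**Theorem 5.2.** *The expected number of steps of the algorithm is*
$$O\bigl(N(N+M)+Q^2\Theta\,NM\log(N+M)\bigr),$$
*with an absolute implied constant, uniformly in $\lambda$.*

*Proof.* At each level, forming the cells and their masses takes $O(N+M)$ steps. We keep the black cells and the white cells in two arrays, so that choosing a uniform cell of either color, or recoloring a cell, takes $O(1)$ steps.

The mass of $(u,v)$ is a constant multiple of $\int_u^vq^s\,ds$. Hence the ratio of any two masses is at least $\kappa=1/(Q\Theta)$. To choose a cell with probability proportional to its mass, we propose a uniform cell and keep it with probability equal to its mass divided by the largest mass. The starting pair thus costs $O(1/\kappa)$ steps on average.

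Suppose that $n$ cells lie between the endpoints, and that the $k$-th is proposed and kept. Then at most $\max(k-1,n-k)$ cells remain between them. The average of this quantity over $k$ is at most $3n/4$. One proposal therefore multiplies the expected number of remaining cells by at most $1-\kappa/4$. The probability that more than $h$ proposals are needed is at most $(N+M)(1-\kappa/4)^h$, so a walk takes $O(\kappa^{-1}\log(N+M))$ steps on average.

An outcome is accepted with probability at least $1/Q$, and each of the $N$ levels needs $M$ accepted outcomes. The value of $Q$ does not increase from one level to the next. $\square$

For $q=1$ there are no rejections in step 2, and the algorithm performs exactly $NM$ walks. If in addition $\theta$ is rational, it uses only uniform random integers and comparisons.

**Remark 5.3.** When $Q$ is large one can use Theorem 4.3 directly. After a deletion, each $u_i^\pm$ changes by one factor $A_{ij}$ or $A_{ji}$ and a power of $q$. It can be updated in $O(1)$ steps if its vanishing factor, of which there is at most one, is stored separately. This gives an exact sampler with $O(N(N+M^2))$ steps for all $q$ and $\theta$.

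## 6 Linear time for the uniform measure

### 6.1 The transition as a rounding

From now on $q=\theta=1$, and $L=N+M$ is kept fixed through all levels. We use row coordinates $x_i=\lambda_{N+1-i}+i-1$, so that $0\le x_1<\dots<x_N<L$. By Weyl's dimension formula, the next row $x'$ of a uniform pattern has law
$$\mathbb P(x'\mid x)=(N-1)!\,\frac{\Delta(x')}{\Delta(x)},\qquad x_i\le x'_i<x_{i+1}. \tag{6.1}$$

Let $E_1,\dots,E_N$ be independent exponential variables of mean one, and put
$$F(z)=\sum_{i=1}^N\frac{E_i}{z-x_i}.$$
On each gap $(x_i,x_{i+1})$ the function $F$ decreases from $+\infty$ to $-\infty$, so it has one zero $z_i$ there. We use the following result of Dixon and Anderson [9, 1] (see also [2]): *the vector $(z_1,\dots,z_{N-1})$ has density $(N-1)!\,\Delta(z)/\Delta(x)$ on $\prod_i(x_i,x_{i+1})$.*

The parallel between this density and (6.1) is well known; see [24]. We need it as an exact coupling.

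**Lemma 6.1.** *The vector $(\lfloor z_1\rfloor,\dots,\lfloor z_{N-1}\rfloor)$ has law (6.1).*

*Proof.* The integral $\int_m^{m+1}z^{j-1}dz$ is a monic polynomial in $m$ of degree $j-1$. Integrating the Vandermonde determinant row by row gives
$$\int_{\prod_i[x'_i,\,x'_i+1]}\Delta(z)\,dz=\Delta(x').\qquad\square$$

It remains to find $\lfloor z_i\rfloor$ by binary search in each gap. This needs only the signs of $F$ at integers, and most signs can be certified at low precision.

We generate the $E_i$ by von Neumann's method [23], as described in [16]. It makes $O(1)$ comparisons of uniform variables on average, each reading $O(1)$ random words on average. It returns an integer plus one of these uniform variables, whose unread digits are fair bits. So any word of digits of an exact exponential variable is available on demand, at expected cost $O(1)$.

### 6.2 Certified evaluation

For $j\ge0$, divide $\{0,\dots,L-1\}$ into *blocks of level $j$* according to the value of $B_j(u)=\lfloor u/4^j\rfloor$. Call $u$ and $v$ *$j$-near* if
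$$|B_j(u)-B_j(v)|\le2^{j+1}.$$
Sites that are $j$-near are also $(j+1)$-near, and each site is $j$-near to $O(8^j)$ sites. Let $J$ be the least integer with $8^J\ge L$. All pairs of sites are $J$-near.

**Proposition 6.2.** *After preprocessing in expected time $O(L)$, the following holds. Given $j\le J$ and a site $m\notin\{x_1,\dots,x_N\}$, we can compute with $O(8^j)$ operations two numbers $\widehat F_j(m)$ and $\varepsilon_j(m)$ such that*
$$|F(m)-\widehat F_j(m)|\le\varepsilon_j(m),\qquad \mathbb E\,\varepsilon_j(m)=O(2^{-24j}),\qquad \varepsilon_J(m)=L^{-24}.$$

*Proof.* Call two blocks of level $j$ *partners* if their sites are $(j+1)$-near but not $j$-near. Each block has $O(2^j)$ partners. Let $m$ and $x$ lie in partner blocks, and write
$$m-x=\delta+e,\qquad \delta=4^j\bigl(B_j(m)-B_j(x)\bigr).$$
Then $|e|<4^j$, $|e/\delta|\le2^{-j}$ and $|m-x|\ge8^j$. Therefore
$$\Bigl|\frac1{m-x}-\sum_{r=0}^{23}\frac{(x+\delta-m)^r}{\delta^{r+1}}\Bigr|=\frac{|e/\delta|^{24}}{|m-x|}\le2^{-24j}\,8^{-j}. \tag{6.2}$$

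Truncate each $E_i$ after $p=48\log_2L+O(1)$ binary places, and call the result $\widetilde E_i$. Compute exactly the prefix sums of $\widetilde E_ix_i^r$ for $0\le r\le23$. Multiply the sum over $r$ in (6.2) by $\widetilde E_i$, with $x=x_i$, and add over the particles in one partner block. The result is a polynomial in $m$ of degree at most $23$. Its coefficients are obtained from the prefix sums with $O(1)$ operations, and we round each of them to $p$ binary places.

We now attach a polynomial $\Pi_B$ and a number $\eta_B$ to each block $B$, working down from level $J$, where both are zero. For a block $B$ of level $j<J$:

- $\Pi_B$ is the polynomial of its parent plus the polynomials coming from all its partners;
- $\eta_B$ is the number of its parent plus $2^{-24j}8^{-j}\sum\widetilde E_i$, the sum being over the particles in its partners.

The total number of operations is
$$O(L)+\sum_{j\le J}(L4^{-j}+1)\,O(2^j)=O(L).$$

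Let $B$ be the block of level $j$ containing $m$, and define
$$\widehat F_j(m)=\Pi_B(m)+\sum_{i:\ x_i\text{ is $j$-near }m}\frac{\widetilde E_i}{m-x_i},\qquad \varepsilon_j(m)=\eta_B+L^{-24},$$
with each quotient rounded to $p$ places. Every particle that is not $j$-near to $m$ lies in a partner of the block of $m$ at exactly one level $h\ge j$. By (6.2), the total error of the expansions is at most $\eta_B$.

Truncating the $E_i$ and rounding the quotients each contribute an error of at most $L2^{-p}$. Each coefficient of $\Pi_B$ carries a rounding error $O(L2^{-p})$, and these contribute $O(L^{24}2^{-p})$ to $\Pi_B(m)$. For a suitable constant in $p$, all these errors add up to at most $L^{-24}$.

The partners at level $h$ contain $O(8^h)$ sites, so
$$\mathbb E\,\eta_B=\sum_{h\ge j}O(2^{-24h})=O(2^{-24j}).$$
Also $L^{-24}=O(2^{-24j})$ for $j\le J$.

All numbers occupy $O(1)$ words when $\max_iE_i\le L$. The complementary event has probability at most $Le^{-L}$. On it, the cost of all these computations is polynomial in $L$ and $\log\max_iE_i$, so it adds $O(1)$ to the expectation. $\square$

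### 6.3 The algorithm and its cost

To find the sign of $F(m)$, compute $\widehat F_j(m)$ for $j=0,1,\dots,J$, and stop as soon as $|\widehat F_j(m)|>\varepsilon_j(m)$. If this never happens, evaluate $F(m)$ directly to accuracy $L^{-24\cdot2^k}$ for $k=1,2,\dots$, reading more digits of the $E_i$, until the sign is certain. Use these signs in a binary search for $\lfloor z_i\rfloor$ in each gap. Then repeat with the new row and fresh exponential variables.

**Theorem 6.3.** *For every $\lambda$ with at most $N$ rows and $M$ columns, this algorithm outputs an exactly uniform Gelfand–Tsetlin pattern with top row $\lambda$, in expected time $O(N(N+M))$. In particular, an exactly uniform lozenge tiling of the $a\times b\times c$ hexagon can be generated in expected time $O(ab+bc+ca)$.*

*Proof.* Every sign returned is the true sign of $F(m)$, and $F(m)\ne0$ almost surely. The output is therefore exact by Lemma 6.1. We show that one level takes expected time $O(L)$, whatever the current row is.

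Fix a gap of length $g=x_{i+1}-x_i$ and an integer $m$ inside it. Conditionally on all the variables except $E_i$, the value $F(m)$ is $E_i/(m-x_i)$ plus a constant. Its density is at most $g$, so
$$\mathbb P(|F(m)|\le\eta)\le2g\eta\qquad\text{for all }\eta>0. \tag{6.3}$$

If the test at level $j$ is inconclusive, then $|F(m)|\le2\varepsilon_j(m)$. By Markov's inequality and (6.3), this has probability at most
$$\mathbb P\bigl(2\varepsilon_j(m)>2^{-12j}\bigr)+\mathbb P\bigl(|F(m)|\le2^{-12j}\bigr)=O(g\,8^{-4j}).$$

Let $j^*\le J$ be the highest level that the test would use at any integer of the gap. A union bound gives $\mathbb P(j^*>j)=O(g^28^{-4j})$, and hence $\mathbb E\,8^{j^*}=O(\sqrt g)$. The binary search asks for $O(\log 2g)$ signs, each costing $O(8^{j^*})$ apart from direct evaluations. Its expected cost is thus $O(\sqrt g\log2g)=O(g)$. The lengths of the gaps add up to less than $L$.

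The $k$-th direct evaluation at $m$ costs $O(2^kL)$. It is needed only if $|F(m)|\le2L^{-24\cdot2^{k-1}}$, which by (6.3) has probability at most $4L^{1-24\cdot2^{k-1}}$. Summed over all $m$ and $k$, the expected cost of direct evaluations is $O(1)$.

With the preprocessing of Proposition 6.2, a level takes expected time $O(L)$, and there are $N$ levels. The statement about the hexagon follows from (2.1). $\square$

## Appendix A. An example

Take $q=\theta=1$, $\lambda=(2,1)$ and $N=M=2$. There are two tableaux, corresponding to $\sigma=(1,0)$ and $\sigma=(1,1)$. The cells are $\bullet\circ\bullet\,\circ$.

Three of the four starting pairs are adjacent, and they give the outcomes $(1,+)$, $(2,-)$ and $(2,+)$. The pair formed by the first and last cells gives $(1,+)$ or $(2,+)$ with equal probability. So the first outcome is $(1,+)$, $(2,+)$ or $(2,-)$ with probabilities $3/8$, $3/8$ and $1/4$. This agrees with $u_1^+=u_2^+=3/2$, $u_1^-=0$ and $u_2^-=1$.

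After $(1,+)$ the cells are $\circ\circ\bullet\,\circ$, and the second outcome is $(2,-)$ with probability $2/3$. After $(2,\pm)$ the second outcome is necessarily $(1,+)$. Hence $\sigma=(1,0)$ has probability $\frac38\cdot\frac23+\frac14=\frac12$, as required.

## References

[1] Anderson G.W., A short proof of Selberg's generalized beta formula, *Forum Math.* 3 (1991).

[2] Baryshnikov Yu., GUEs and queues, *Probab. Theory Related Fields* 119 (2001).

[3] Betea D., Elliptically distributed lozenge tilings of a hexagon, *SIGMA* 14 (2018), 032, arXiv:1110.4176.

[4] Betea D., Boutillier C., Bouttier J., Chapuy G., Corteel S., Vuletić M., Perfect sampling algorithms for Schur processes, arXiv:1407.3764.

[5] Borodin A., Gorin V., Shuffling algorithm for boxed plane partitions, *Adv. Math.* 220 (2009).

[6] Borodin A., Gorin V., Rains E.M., $q$-distributions on boxed plane partitions, *Selecta Math.* 16 (2010).

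[7] Borodin A., Petrov L., Nearest neighbor Markov dynamics on Macdonald processes, *Adv. Math.* 300 (2016).

[8] Ciocan-Fontanine I., Konvalinka M., Pak I., The weighted hook length formula, *J. Combin. Theory Ser. A* 118 (2011).

[9] Dixon A.L., Generalizations of Legendre's formula $KE'-(K-E)K'=\frac12\pi$, *Proc. London Math. Soc.* 3 (1905).

[10] Frieden G., Schreier-Aigner F., $qt$RSK\*: a probabilistic dual RSK correspondence for Macdonald polynomials, preprint, 2024.

[11] Garsia A.M., Haiman M., A random $q,t$-hook walk and a sum of Pieri coefficients, *J. Combin. Theory Ser. A* 82 (1998).

[12] Gorin V., Huang J., Dynamical loop equation, *Ann. Probab.* 52 (2024).

[13] Gorin V., Shkolnikov M., Multilevel Dyson Brownian motions via Jack polynomials, *Probab. Theory Related Fields* 163 (2015).

[14] Greene C., Nijenhuis A., Wilf H.S., A probabilistic proof of a formula for the number of Young tableaux of a given shape, *Adv. Math.* 31 (1979).

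[15] Greengard L., Rokhlin V., A fast algorithm for particle simulations, *J. Comput. Phys.* 73 (1987).

[16] Karney C.F.F., Sampling exactly from the normal distribution, *ACM Trans. Math. Software* 42 (2016).

[17] Kerov S., A $q$-analog of the hook walk algorithm for random Young tableaux, *J. Algebraic Combin.* 2 (1993).

[18] Kerov S., Transition probabilities of continual Young diagrams and the Markov moment problem, *Funct. Anal. Appl.* 27 (1993).

[19] Krattenthaler C., Another involution principle-free bijective proof of Stanley's hook-content formula, *J. Combin. Theory Ser. A* 88 (1999).

[20] Luby M., Randall D., Sinclair A., Markov chain algorithms for planar lattice structures, *SIAM J. Comput.* 31 (2001).

[21] Macdonald I.G., *Symmetric functions and Hall polynomials*, 2nd ed., Oxford University Press, 1995.

[22] Mucha M., Sankowski P., Maximum matchings in planar graphs via Gaussian elimination, *Algorithmica* 45 (2006).

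[23] von Neumann J., Various techniques used in connection with random digits, *Nat. Bur. Standards Appl. Math. Ser.* 12 (1951).

[24] Olshanski G., Projections of orbital measures, Gelfand–Tsetlin polytopes, and splines, *J. Lie Theory* 23 (2013).

[25] Propp J.G., Wilson D.B., Exact sampling with coupled Markov chains and applications to statistical mechanics, *Random Structures Algorithms* 9 (1996).

[26] Rains E.M., Transformations of elliptic hypergeometric integrals, *Ann. of Math.* 171 (2010).

[27] Wilson D.B., Determinant algorithms for random planar structures, *Proc. 8th ACM–SIAM Symposium on Discrete Algorithms*, 1997.

[28] Wilson D.B., Mixing times of lozenge tiling and card shuffling Markov chains, *Ann. Appl. Probab.* 14 (2004).
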